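\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\lexp}[1]{\lfloor\frac{#1}{2}\rfloor}
\newcommand{\cexp}[1]{\lceil\frac{#1}{2}\rceil}

\begin{document}

\title{Exact upper bounds for convex hulls of polytopes lying on
  hyperplanes and for convex hulls of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Given $m\ge2$ parallel hyperplanes of $\EE^{d+1}$ and $n_i$ points on
  the $i$-th of them, we determine the exact maximum number of
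  $\ell$-faces of their convex hull, for all $d\ge2$, $\ell$, $m$ and
  $n_i$. The maximum does not depend on the distances between the
  hyperplanes, and one configuration attains it for all $\ell$. We
  also find the exact maximum for $m$ disjoint $d$-polytopes on
  arbitrary hyperplanes. Previous results gave the order of magnitude
  for fixed $m$, and exact values for two parallel hyperplanes.

  We then consider spheres in $\EE^d$, $d\ge3$ odd, of which $n_i$ have
  radius $\rho_i$, where $\rho_1<\dots<\rho_m$ and $n=\sum_in_i$. For
  every choice of the radii, the worst-case complexity of their convex
  hull is $\Theta(n^{(d-3)/2}\sum_{i<j}n_in_j)$, with constants that
  depend on $d$ only. In $\EE^3$ we determine the exact maximum number
  of tritangent supporting planes as a function of the $n_i$. For
  distinct radii it is $(n-1)(n-2)$.

  \bigskip\noindent
  \textit{Key words:} discrete geometry, combinatorial complexity,
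  convex hull, Upper Bound Theorem, neighborly polytopes, spheres,
  parallel hyperplanes
\end{abstract}

\section{Introduction and results}

Let $\Sigma$ be a set of $n$ spheres in $\EE^d$, and let $CH_d(\Sigma)$
be its convex hull. The \emph{complexity} of a convex hull is its total
number of faces. When all radii are equal, the worst case is that of
$n$ points, which is known exactly: by McMullen's Upper Bound Theorem
\cite{McM70}, the cyclic polytope $C_d(n)$ has the most faces in every
dimension, $\Theta(n^{\lexp{d}})$ in total. For arbitrary radii,
Boissonnat \textit{et al.}\ \cite{BCDDY} obtained the bound
$O(n^{\cexp{d}})$ and proved it tight for $d=3$, and Boissonnat and
Karavelas \cite{BK} proved it tight for all $d$. The radii thus affect
the order of magnitude precisely when $d$ is odd.

Suppose that $n_i$ of the spheres have radius $\rho_i$, where
$\rho_1<\dots<\rho_m$ and $m\ge2$. Sending a sphere with center $c$ and
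radius $r$ to the point $(c,r)$ produces $m$ polytopes on parallel
hyperplanes of $\EE^{d+1}$. Karavelas and Tzanaki \cite{KT09} showed
that, for $d$ odd and $m$ fixed, the convex hull of such polytopes and
the convex hull of the spheres both have worst-case complexity
$\Theta(\sum_{i\ne j}n_in_j^{\lexp{d}})$. Together with Seidel, they
extended this to a fixed number of disjoint $d$-polytopes in
$\EE^{d+1}$ \cite{KST}. For $m=2$ the exact face numbers were found in
\cite{KT16}, as part of the solution of the upper bound problem for
Minkowski sums of two polytopes. Adiprasito and Sanyal \cite{AS} solved
that problem for any number of summands. Their Cayley polytopes have
dimension $d+m-1$, so for $m\ge3$ they are not the polytopes considered
here. Nevo \textit{et al.}\ \cite{NPUY} proved a tight upper bound
theorem for polytopes with one non-simplex facet. We know of no exact
bound that accounts for polytopes lying on hyperplanes that cut through
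the convex hull, as happens whenever $m\ge3$ in the parallel case.

In this paper we determine the exact bound in all cases. Throughout,
$k=\cexp{d}$, $\binom ab=0$ unless $0\le b\le a$, and
\[
  n=\sum_{i}n_i,\qquad N=\sum_{i<j}n_in_j,\qquad
  \mu_j(s)=\binom{s-d-2+j}{j}.
\]
For $J\subseteq\{1,\dots,m\}$ and $0\le\ell\le d$, put
\begin{equation}\label{eq:Phi}
  \Phi_\ell(J)=f_\ell(C_{d+1}(n))
  -\sum_{i\in J}\sum_{j=1}^{\lexp{d}}\binom{j}{d-\ell}\mu_j(n_i)
  -\begin{cases}
    \displaystyle\binom{k}{d-\ell}\sum_{i=1}^m\mu_k(n_i)&d\text{ odd},\\
    0&d\text{ even},
  \end{cases}
\end{equation}
where $f_\ell$ denotes the number of $\ell$-faces. Our main result
(Theorem~\ref{thm:main}) is that, on any $m$ prescribed parallel
hyperplanes, the maximum number of $\ell$-faces is
$\Phi_\ell(\{1,m\})$. For disjoint $d$-polytopes on arbitrary
hyperplanes it is $\Phi_\ell(\emptyset)$. For $d$ odd the total is
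$\Theta(Nn^{k-2})$, uniformly in $m$. This agrees with the bound of
\cite{KT09,KST} when $m$ is fixed. Their expression does not extend to
unbounded $m$: for $m=n$ it has order $n^2$, whereas the truth is
$n^k$.

For spheres in odd dimension we prove the same uniform bound
$\Theta(Nn^{k-2})$, for every prescribed set of radii
(Theorem~\ref{thm:spheres}). In $\EE^3$, for spheres in general
position, the maximum number of supporting planes tangent to three
spheres is exactly
\begin{equation}\label{eq:Psi}
  \Psi(n_1,\dots,n_m)=2N+\max\{2n_m-4,0\}+\sum_{i<m}\max\{4n_i-12,-2\}
\end{equation}
(Theorem~\ref{thm:3d}). For spheres in odd dimension $d\ge5$ we do not
obtain the exact value. With distinct radii, our bounds on the number
of flat facets differ by a factor that tends to $\frac{d-1}{2}$.

To prove the upper bound for polytopes we cap the non-simplex facets,
as in \cite{KT09,KT16}, and compare a face ring with a polynomial ring,
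in the manner of Stanley \cite{Sta96} and of Adiprasito and Sanyal
\cite{AS}. The Lefschetz property shows that every hyperplane,
supporting or not, contributes its own independent relations. For the
lower bound we place the points on a cone over the moment curve. Their
distances from the apex are chosen lexicographically, an idea that
comes from the constructions of neighborly polytopes by Shemer
\cite{She} and Padrol \cite{Pad}. Our sphere constructions develop the
idea, used in \cite{BCDDY,KT09}, of letting each of many spheres cut
across many existing faces.

The paper is organized as follows. Section~\ref{sec:pol} treats
polytopes, giving first the upper bound and then the construction.
Section~\ref{sec:sph} gives the upper bounds for spheres, followed by a
construction for prescribed radii and the exact construction in
$\EE^3$. Section~\ref{sec:concl} lists open problems.

\section{Convex hulls of convex polytopes lying on hyperplanes}
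\label{sec:pol}

We follow the terminology of \cite{Gru,Zie}. The $h$-vector of a
simplicial complex of dimension $D-1$ is defined by
$\sum_jh_jx^j=\sum_jf_{j-1}x^j(1-x)^{D-j}$, or equivalently by
\begin{equation}\label{eq:fh}
  f_\ell=\sum_{j=0}^D\binom{D-j}{D-1-\ell}h_j ,
\end{equation}
and $g_j=h_j-h_{j-1}$. For a simplicial $D$-polytope these notions
refer to the boundary complex, and the Dehn--Sommerville equations
$h_j=h_{D-j}$ hold. In particular $g_k=0$ for simplicial $d$-polytopes
with $d$ odd. The polytope $C_{d+1}(n)$ has $h_j=h_{d+1-j}=\mu_j(n)$
for $j\le k$. A neighborly simplicial $d$-polytope with $s$ vertices
has $g_j=\mu_j(s)$ for $1\le j\le\lexp{d}$.

The face ring $\RR[\Delta]$ of a simplicial complex $\Delta$ has one
variable $x_v$ per vertex, modulo the monomials whose support is not a
face. We use the following known results.

\begin{theorem}\label{thm:known}
  Let $\qQ$ be a $D$-polytope in $\EE^D$.
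  \begin{enumerate}[(i)]
  \item \textup{(\cite{EGK}; see \cite[Section 5.3]{Gru})} Every
    polytope sufficiently close to $\qQ$ in the Hausdorff metric has at
    least $f_\ell(\qQ)$ faces of dimension $\ell$, for all $\ell$.
  \item \textup{(\cite{Sta96})} Let $\qQ$ be simplicial, with the origin
    in its interior, and let $\Theta$ be the set of forms
    $\sum_v\lambda(v)x_v$ with $\lambda$ linear. Then
    $\RR[\partial\qQ]/(\Theta)$ has dimension $h_j(\qQ)$ in degree $j$.
    The face ring of the star of a vertex, modulo $\Theta$, has
    dimension $h_j$ of the link of that vertex in degree $j$.
  \item \textup{(\cite{Sta80,McM93}; see \cite{Lee} and
    \cite[Section 3]{NZ})} If $\qQ$ is simplicial, the quotient of
    $\RR[\partial\qQ]$ by the forms $\sum_v\lambda(v)x_v$ with
    $\lambda$ affine has dimension $g_j(\qQ)$ in degree $j$, for
    $j\le\cexp{D}$.
  \end{enumerate}
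\end{theorem}

Let $d\ge2$, and let $\Pi_1,\dots,\Pi_m$ be $m\ge2$ distinct
hyperplanes of $\EE^{d+1}$, not necessarily parallel. Let
$P_i\subset\Pi_i$ be a set of $n_i\ge1$ points, called a \emph{layer},
and assume $n\ge d+2$. We write $P=\bigcup_iP_i$, and denote by $\pP$
and $\pP_i$ the convex hulls of $P$ and $P_i$. A set $S\subseteq P$
\emph{spans a face} if some affine function vanishes on $S$ and is
positive on $P\setminus S$. We call $P$ \emph{generic} if any $d+1$ or
fewer points of one layer are affinely independent, and so are any
$d+2$ points that do not all belong to one layer.

\begin{lemma}\label{lem:generic}
  An arbitrarily small perturbation of the points within their
  hyperplanes makes $P$ generic. If $\pP$ is $(d+1)$-dimensional, this
  can be done without decreasing any $f_\ell(\pP)$.
\end{lemma}

\begin{proof}
  By Theorem~\ref{thm:known}(i), it is enough to see that each
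  independence condition, being the non-vanishing of a polynomial, can
  be satisfied on its own. This is clear within one layer. For $d+2$
  points not all in one layer, choose the first on its own hyperplane
  and on no other. Choose the second, from a different layer, off the
  hyperplane of the first. From then on the affine hull of the chosen
  points lies in no $\Pi_i$. As long as its dimension is at most $d$ it
  therefore contains no $\Pi_i$, and the next point can be chosen
  outside it.
\end{proof}

Assume now that $P$ is generic. Then $\pP_i$ is a simplicial
$d$-polytope whenever $n_i\ge d+1$, and each facet of $\pP$ is either a
simplex or one of the $\pP_i$. Let $J$ be the set of all $i$ such that
$\pP_i$ is a facet of $\pP$. Let $\kK$ be the simplicial $d$-complex
obtained from the boundary complex of $\pP$ by deleting these facets
and keeping their proper faces.

\begin{lemma}\label{lem:DS}
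  For $0\le j\le k$ we have
  $h_{d+1-j}(\kK)=h_j(\kK)-\sum_{i\in J}g_j(\pP_i)$.
\end{lemma}

\begin{proof}
  For each $i\in J$ in turn, add a point $y_i$ beyond $\pP_i$ and
  beneath all other facets. The result is a simplicial
  $(d+1)$-polytope $\qQ$. Its boundary consists of $\kK$ and the cones
  with apex $y_i$ over $\partial\pP_i$, so
  \begin{equation}\label{eq:hQ}
    h_j(\qQ)=h_j(\kK)+\sum_{i\in J}h_{j-1}(\pP_i),\qquad 0\le j\le d+1.
  \end{equation}
  Now use $h_{d+1-j}(\qQ)=h_j(\qQ)$ and $h_{d-j}(\pP_i)=h_j(\pP_i)$.
\end{proof}

The next lemma applies to all layers, whether or not they are facets.

\begin{lemma}\label{lem:key}
  Let $I$ be any set of indices $i$ with $n_i\ge d+1$. For
  $1\le j\le k$,
  \[ h_j(\kK)\le\mu_j(n)-\sum_{i\in I}\bigl(\mu_j(n_i)-g_j(\pP_i)\bigr). \]
\end{lemma}

\begin{proof}
  Place the origin in the interior of $\pP$ and on none of the $\Pi_i$.
  Let $A$ be the quotient of $\RR[x_v:v\in P]$ by the forms
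  $\sum_v\lambda(v)x_v$ with $\lambda$ linear. It is a polynomial ring
  in $n-d-1$ variables, so $\dim A_j=\mu_j(n)$. Let $\ia\subset A$ be
  the ideal spanned by the monomials whose support is not a face of
  $\kK$.

  With $\qQ$ as above, $A/\ia$ is the quotient of
  $B=\RR[\partial\qQ]/(\Theta)$ by the variables $x_{y_i}$, $i\in J$.
  Multiplication by $x_{y_i}$ on $B$ factors through the face ring of
  the star of $y_i$ modulo $\Theta$. By Theorem~\ref{thm:known}(ii),
  the ideal $x_{y_i}B$ has dimension at most $h_{j-1}(\pP_i)$ in degree
  $j$. Together with \eqref{eq:hQ}, this gives
  \[ h_j(\kK)\le\dim(A/\ia)_j=\mu_j(n)-\dim\ia_j. \]

  For $i\in I$, let $A^i$ be the quotient of $A$ by the variables
  outside $P_i$. Let $\ia^i\subset A^i$ be spanned by the monomials in
  the variables of $P_i$ whose support is not a face of
  $\partial\pP_i$. Since $\Pi_i$ misses the origin, linear functions
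  restrict to all affine functions on $\Pi_i$. Hence
  $\dim A^i_j=\mu_j(n_i)$, and
  $\dim\ia^i_j=\mu_j(n_i)-g_j(\pP_i)$ by Theorem~\ref{thm:known}(iii).

  A face of $\kK$ with all vertices in $P_i$ is a proper face of
  $\pP_i$. So each monomial spanning $\ia^i_j$ also belongs to $\ia_j$,
  and it vanishes in $A^{i'}$ for $i'\ne i$. The image of $\ia_j$ in
  $\bigoplus_{i\in I}A^i_j$ therefore contains
  $\bigoplus_{i\in I}\ia^i_j$, and
  $\dim\ia_j\ge\sum_{i\in I}\dim\ia^i_j$.
\end{proof}

\begin{lemma}\label{lem:upper}
  If $P$ is generic, then $f_\ell(\pP)\le\Phi_\ell(J)$ for
  $0\le\ell\le d$, and
  $f_{d-1}(\pP)-f_d(\pP)\le\Phi_{d-1}(J)-\Phi_d(J)$. Equality holds
  throughout under the following condition:
  \begin{enumerate}
  \item[$(*)$] every set of at most $\lexp{d}$ points of $P$ spans a
    face and, if $d$ is odd, at most $\sum_i\mu_k(n_i)$ of the
    $k$-subsets of $P$ fail to span a face.
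  \end{enumerate}
\end{lemma}

\begin{proof}
  We have $h_0(\kK)=1$, and $h_{d+1}(\kK)=1-|J|$ by Lemma~\ref{lem:DS}.
  Apply Lemma~\ref{lem:key} with $I=\emptyset$, with $I=J$, and with
  $I=\{i:n_i\ge d+1\}$. Using Lemma~\ref{lem:DS} in the second case and
  $g_k(\pP_i)=0$ in the third, we obtain
  \begin{equation}\label{eq:hbounds}
    \begin{aligned}
      h_j(\kK)&\le\mu_j(n), && 1\le j\le\textstyle\lexp{d},\\
      h_{d+1-j}(\kK)&\le\mu_j(n)-\textstyle\sum_{i\in J}\mu_j(n_i),
        && 1\le j\le\textstyle\lexp{d},\\
      h_k(\kK)&\le\mu_k(n)-\textstyle\sum_{i=1}^m\mu_k(n_i),
        && d\text{ odd}.
    \end{aligned}
  \end{equation}
  In the last line, layers with $n_i\le d$ contribute zero. Substitute
  these bounds in \eqref{eq:fh}. The $|J|$ deleted facets cancel the
  term $-|J|$ of $h_{d+1}(\kK)$, and we get
  $f_\ell(\pP)\le\Phi_\ell(J)$. The second inequality follows in the
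  same way from
  $f_{d-1}(\pP)-f_d(\pP)+1=\sum_{j=0}^d(d-j)h_j(\kK)$.

  Under $(*)$ we have $f_{j-1}(\kK)=\binom nj$ for $j\le\lexp{d}$, so
  the first line of \eqref{eq:hbounds} is an equality. The $\pP_i$ with
  $i\in J$ are neighborly, so the second line is an equality by
  Lemma~\ref{lem:DS}. For $d$ odd, $h_k(\kK)$ equals $\mu_k(n)$ minus
  the number of $k$-subsets that are not faces, so the third line is an
  equality as well.
\end{proof}

\subsection{Lower bound construction}

Recall that the divided difference of values $y_0,\dots,y_L$ at nodes
$t_0<\dots<t_L$ is $\sum_j\lambda_jy_j$, where
$\lambda_j=\prod_{l\ne j}(t_j-t_l)^{-1}$. If a polynomial $q$ of degree
less than $L$ takes the given values at all nodes except $t_j$, then
\begin{equation}\label{eq:interp}
  y_j-q(t_j)=\Bigl(\sum_l\lambda_ly_l\Bigr)\prod_{l\ne j}(t_j-t_l).
\end{equation}

\begin{lemma}\label{lem:dd}
  Let the nodes be powers of $\tau$ with fixed exponents, and let
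  $\tau\to\infty$.
  \begin{enumerate}[(i)]
  \item The divided difference, divided by $|\lambda_1|$, tends to
    $(-1)^{L-1}(y_1-y_0)$.
  \item If $a$ is the first index with $y_a\ne y_0$, the divided
    difference eventually has the sign of $(-1)^{L-a}(y_a-y_0)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Since $\sum_j\lambda_j=0$, the divided difference equals
  $\sum_{j\ge1}\lambda_j(y_j-y_0)$. The sign of $\lambda_j$ is
  $(-1)^{L-j}$, and $|\lambda_j|\sim(t_j^{\,j}\prod_{l>j}t_l)^{-1}$.
  Thus $|\lambda_{j+1}/\lambda_j|\sim(t_j/t_{j+1})^j\to0$ for $j\ge1$.
\end{proof}

Fix any real numbers $z_1<\dots<z_m$. We label the points by
$1,\dots,n$, listing layer $m$ first, then layer $m-1$, and so on. For
a label $v$ of layer $i$ we put $z(v)=z_i$ and $t_v=\tau^{3v}$, where
$\tau$ is large.

Let $d=2k-1$ be odd. Call the last label of each layer \emph{special}
and the others \emph{ordinary}. For ordinary labels, write $u\prec v$
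if $z(u)<z(v)$, or if $z(u)=z(v)$ and $u<v$. Let $j(v)\ge1$ be the
number of ordinary labels $u\succeq v$. Given a large $\omega$ and a
sign $\kappa=\pm1$, define
\[
  w_v=\begin{cases}
    1+\omega^{-j(v)}&\text{if $v$ is ordinary},\\
    \omega^{i}&\text{if $v$ is the special label of layer $i$},
  \end{cases}
  \qquad Z_v=z(v)\bigl(1+\kappa(w_v-1)\bigr),
\]
and take the points
\begin{equation}\label{eq:points}
  p_v=w_v^{-1}\,(1,t_v,t_v^2,\dots,t_v^{2k-2},Z_v)\in\EE^{d+1}.
\end{equation}
Layer $i$ lies on the hyperplane $\{x_{d+1}=z_i\}$ if $\kappa=1$, and
on $\{x_{d+1}=z_i(2x_1-1)\}$ if $\kappa=-1$.

\begin{lemma}\label{lem:constr}
  If $\tau$ is large, and $\omega$ is large in terms of $\tau$, the
  points \eqref{eq:points} satisfy $(*)$.
\end{lemma}

\begin{proof}
  After multiplying the value at $p_v$ by $w_v$, the affine functions
  become the functions
  \[ \varphi(v)=q(t_v)+\alpha w_v+\beta Z_v,\qquad \deg q\le2k-2. \]
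  A set $S$ of at most $k-1$ labels spans a face, by taking
  $\varphi=\prod_{s\in S}(t-t_s)^2$. Let $|S|=k$. It suffices to find
  $\varphi$, depending on $\omega$, whose limit as $\omega\to\infty$ is
  zero on $S$ and lies in $(0,\infty]$ at every other label. Indeed, we
  may then subtract the polynomial of degree less than $k$ that
  interpolates $\varphi$ on $S$, since its coefficients tend to zero.

  Suppose first that $S$ contains a special label. Let $v$ be the one
  in the highest layer, say layer $i$. Choose $\zeta>z_i$, with
  $\zeta<z_{i+1}$ if $i<m$, and put
  \[
    q=\prod_{s\in S\setminus\{v\}}(t-t_s)^2,\qquad
    \varphi=q+\frac{q(t_v)}{\zeta-z_i}\,\omega^{-i}\,(\kappa Z-\zeta w).
  \]
  The function $\kappa Z-\zeta w$ is bounded at ordinary labels, and
  equals $(z_{i'}-\zeta)\omega^{i'}+O(1)$ at the special label of layer
  $i'$. So the second summand of $\varphi$ tends to $-q(t_v)$ at $v$,
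  to $+\infty$ at special labels of higher layers, and to zero
  elsewhere. Thus $S$ spans a face.

  Suppose next that all labels in $S$ are ordinary. Let $v$ be the
  largest with respect to $\prec$, and let $i$ be its layer. We look
  for a function $\psi(u)=q(t_u)+\beta z(u)$, with $\deg q\le2k-2$,
  such that
  \begin{equation}\label{eq:psi}
    \psi=0\text{ on }S\setminus\{v\},\qquad
    \psi(u)>0\text{ for all other }u\prec v,\qquad \psi(v)<0 .
  \end{equation}
  Given $\psi$, take
  $\varphi=q+\beta Z+|\psi(v)|\,\omega^{j(v)}(w-1)$. Its limit is
  $\psi(u)$ for $u\prec v$, zero at $v$, and $+\infty$ both for
  $u\succ v$ and at special labels. Thus $S$ spans a face. We construct
  $\psi$ in two cases.

  \smallskip\emph{Case 1: $S$ is not contained in layer $i$.}
  Assign the height $z(s)$ to the nodes $t_s/\tau$, $t_s$ and
  $\tau t_s$. Let $q$ interpolate the heights at the $2k-1$ nodes
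  $t_v/\tau$ and $t_s,\tau t_s$ for $s\in S\setminus\{v\}$, and let
  $\psi=q-z$. Consider $u\preceq v$ outside $S\setminus\{v\}$, and apply
  \eqref{eq:interp} with the additional node $t_u$. The product in
  \eqref{eq:interp} has the sign of $t_u-t_v/\tau$. Along the $2k$
  sorted nodes the heights start at $z_i$, are non-increasing, and are
  not constant. By Lemma~\ref{lem:dd}(ii) the divided difference has
  sign $(-1)^a$, where $a$ is the number of nodes of height $z_i$.

  If $u$ is in layer $i$, then $a$ is even, so $\psi(u)$ is positive
  for $u<v$ and negative for $u=v$. If $u$ is in a lower layer, then
  $a$ is odd and $t_u>t_v$, so $\psi(u)>0$. This proves \eqref{eq:psi}.

  \smallskip\emph{Case 2: $S$ lies in layer $i$ and contains either its
  first label or two consecutive labels.}
  The polynomial $(t_v/\tau-t)\prod_{s\in S\setminus\{v\}}(t-t_s)^2$
  has the signs required by \eqref{eq:psi} on layer $i$, but its degree
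  is $2k-1$. One of the following changes lowers the degree and
  preserves those signs.
  \begin{enumerate}[(a)]
  \item If $s\in S$ is the first label of the layer, replace
    $(t-t_s)^2$ by $t-t_s$.
  \item If $s,s+1\in S\setminus\{v\}$, replace
    $(t-t_s)^2(t-t_{s+1})^2$ by $(t-t_s)(t-t_{s+1})$.
  \item If $v-1\in S$, replace $(t_v/\tau-t)(t-t_{v-1})^2$ by
    $t_{v-1}-t$.
  \end{enumerate}
  Adding a large positive multiple of $z_i-z$ makes the function
  positive on the lower layers, and gives $\psi$.

  \smallskip
  Each remaining $k$-set lies in a single layer, avoids its first and
  last labels, and contains no two consecutive labels. Layer $i$ has
  $\binom{n_i-k-1}{k}=\mu_k(n_i)$ such sets.
\end{proof}

\begin{theorem}\label{thm:main}
  Let $d\ge2$, $m\ge2$ and $n_1,\dots,n_m\ge1$, with $n\ge d+2$, and
  let $0\le\ell\le d$.
  \begin{enumerate}[(i)]
  \item Let $\Pi_1,\dots,\Pi_m$ be any distinct parallel hyperplanes of
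    $\EE^{d+1}$, in this order. Among all $(d+1)$-polytopes that are
    convex hulls of $n_i$ points on $\Pi_i$, $1\le i\le m$, the maximum
    number of $\ell$-faces is $\Phi_\ell(\{1,m\})$.
  \item Let all $n_i\ge d+1$. Among all $(d+1)$-polytopes that are
    convex hulls of $m$ polytopes of dimension $d$ with $n_1,\dots,n_m$
    vertices, the maximum number of $\ell$-faces is
    $\Phi_\ell(\emptyset)$. It is attained by pairwise disjoint
    polytopes.
  \end{enumerate}
  In each case one configuration, in which all $n$ points are vertices,
  attains the maximum for all $\ell$.
\end{theorem}

\begin{proof}
  For the upper bounds we may assume that $P$ is generic, by
  Lemma~\ref{lem:generic}. In (ii) we first translate the polytopes
  slightly to make their hyperplanes distinct, which is allowed by
  Theorem~\ref{thm:known}(i). In (i), $J$ consists of those
  $i\in\{1,m\}$ with $n_i\ge d+1$, so $\Phi_\ell(J)=\Phi_\ell(\{1,m\})$.
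  In (ii), $\Phi_\ell(J)\le\Phi_\ell(\emptyset)$. Lemma~\ref{lem:upper}
  gives both bounds.

  For the lower bounds we need configurations satisfying $(*)$. In (i)
  we choose coordinates so that $\Pi_i=\{x_{d+1}=z_i\}$. In (ii) we
  also need the layers to be separated, and each $\Pi_i$ to have points
  of $P$ strictly on both sides.

  For $d$ odd we use \eqref{eq:points}, with $\kappa=1$ in (i) and
  $\kappa=-1$ in (ii). In the latter case, the value of
  $x_{d+1}-z_i(2x_1-1)$ at $p_v$ is $(z(v)-z_i)(2-w_v)/w_v$. It has
  opposite signs at the ordinary and special points of any other layer.
  The layers are strictly separated by hyperplanes $\{x_2=cx_1\}$.

  For $d$ even we use $p_v=(t_v,\dots,t_v^d,z(v)\chi(t_v))$. In (i),
  $\chi=1$. In (ii), $\chi$ is a quadratic polynomial that takes both
  signs on layer $1$ and on layer $2$. Each layer lies on a hyperplane,
  and $(*)$ holds because the projection to the first $d$ coordinates
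  is a cyclic polytope. In (ii) each $\Pi_i$ splits layer $1$ or layer
  $2$, and $x_1$ separates the layers.

  In both constructions any $k$ points are affinely independent, so all
  these properties survive a small perturbation that makes $P$ generic.
  The equality case of Lemma~\ref{lem:upper} completes the proof.
\end{proof}

\begin{corollary}\label{cor:asym}
  For $d\ge3$ odd, the worst-case complexity in both parts of
  Theorem~\ref{thm:main} is $\Theta(Nn^{k-2})$, with constants
  depending on $d$ only.
\end{corollary}

\begin{proof}
  Let $n_*=\max_in_i$. Then $2N=\sum_in_i(n-n_i)\ge n(n-n_*)\ge n$. In
  \eqref{eq:hbounds} the first two lines are $O(n^{k-1})$, and the
  third is at most $\mu_k(n)-\mu_k(n_*)\le(n-n_*)n^{k-1}$. Conversely,
  in the construction every $k$-set that meets two layers spans a face,
  and there are at least $N\binom{n-2}{k-2}/\binom k2$ such sets.
\end{proof}

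\section{Convex hulls of spheres with any number of distinct radii}
\label{sec:sph}

In this section $d=2k-1\ge3$, $m\ge2$ and $n\ge d+2$. The sphere $v$ of
$\Sigma$, with center $c_v$ and radius $r_v$, has support function
$s_v(\nu)=\langle c_v,\nu\rangle+r_v$. For a unit vector $\nu$, let
$T(\nu)$ be the set of spheres for which $s_v(\nu)$ is largest. These
are the spheres that touch the supporting hyperplane with outer normal
$\nu$. As in \cite{BCDDY}, let $P$ be the set of lifted points
$(c_v,r_v)$ and $\pP$ its convex hull. The layers of $P$ correspond to
the radii $\rho_1<\dots<\rho_m$, and $T(\nu)$ spans the face of $\pP$
with outer normal $(\nu,1)$.

We always take $\Sigma$ in \emph{general position}. This means that $P$
is generic and that, for every set $T$ of spheres, the flat of $\EE^d$
on which the functions $s_v$, $v\in T$, agree is not at distance $1$
from the origin. It can be achieved by perturbing the centers and then
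scaling them slightly. It implies $|T(\nu)|\le d$. The \emph{faces of
circularity $\ell$} of $CH_d(\Sigma)$ correspond to the connected
components of the sets $\{\nu:T(\nu)=T\}$ with $|T|=d-\ell$. We call
the faces of circularity $0$ \emph{flat facets}, and denote their
number by $V(\Sigma)$.

The map from faces of $CH_d(\Sigma)$ to faces of $\pP$ is treated as an
injection in \cite{KT09}. However, a single sphere can contribute many
faces, so we use the following count.

\begin{lemma}\label{lem:total}
  The complexity of $CH_d(\Sigma)$ is at most $2^{d+1}$ times that of
  $\pP$.
\end{lemma}

\begin{proof}
  Fix a generic linear function on $\EE^d$. Given a component of
  $\{\nu:T(\nu)=T\}$, let $\nu_0$ maximize this function over its
  closure, and let $T'=T(\nu_0)\supseteq T$. By general position, the
  differences between one fixed $s_v$, $v\in T'$, and the others are
  part of a coordinate system on the unit sphere near $\nu_0$. So near
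  $\nu_0$ the set $\{\nu:T(\nu)=T\}$ is connected, and its closure
  contains the subsphere on which all $s_v$, $v\in T'$, agree.
  Therefore $(T,T',\nu_0)$ determines the component, and $\nu_0$ is one
  of the at most two local maxima on that subsphere. Finally, $T'$
  spans a face of $\pP$ and has at most $2^d$ subsets.
\end{proof}

For flat facets we can be more precise.

\begin{lemma}\label{lem:flat}
  We have $V(\Sigma)\le2(f_{d-1}(\pP)-f_d(\pP)+1)$. If $\pP_m$ is a
  facet of $\pP$, this bound can be lowered by $f_{d-1}(\pP_m)-2$.
\end{lemma}

\begin{proof}
  Let $\pP^\star$ be the polar of $\pP$ with respect to an interior
  point, and let $C=\{(\nu,\beta)\in\EE^d\times\RR:\|\nu\|\le\beta\}$.
  The flat facets correspond to the points where edges of $\pP^\star$
  meet $\partial C$. No vertex lies on $\partial C$, and each of the
  $f_{d-1}(\pP)$ edges meets it at most twice. Define the
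  \emph{deficit} of an edge as $2$ minus its number of intersections
  with $\partial C$. We distribute deficits among the $f_d(\pP)$
  vertices.

  An edge has deficit at least the number of its endpoints in $C$. So
  each vertex in $C$ can receive one unit from each incident edge,
  hence at least $2$ in all. If $\pP_m$ is a facet, its polar vertex
  lies in $C$ and receives $f_{d-1}(\pP_m)$.

  It remains to assign distinct edges disjoint from $C$ to all but at
  most one of the vertices outside $C$. Let $(\nu,\beta)$ be such a
  vertex, and suppose first that $\beta>0$. The linear function
  \[ (\nu',\beta')\mapsto
     \langle\nu',\nu\rangle/\|\nu\|-\beta'\|\nu\|/\beta \]
  vanishes at this vertex and at the origin, which is interior to
  $\pP^\star$. It therefore increases along some edge leaving the
  vertex, and we assign that edge. Every other point of the edge has
  $\beta'\le0$ or $\|\nu'\|/\beta'>\|\nu\|/\beta>1$, so the edge misses
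  $C$.

  For the vertices with $\beta\le0$, fix a generic linear function very
  close to $-\beta$. Unless the vertex maximizes it, assign an edge
  along which it increases. This edge stays in $\{\beta\le0\}$, so it
  misses $C$. The monotonicity in the two rules shows that no edge is
  assigned to both of its endpoints.
\end{proof}

\subsection{Lower bound construction with prescribed radii}

It is convenient to work with functions
\begin{equation}\label{eq:F}
  F_v(x,y)=r_vx^2+b_vx+b'_v+\langle\delta_v,y\rangle,\qquad
  (x,y)\in\RR\times\RR^{d-2}.
\end{equation}
A \emph{corner} of a family of such functions is a point where exactly
$d$ of them attain the maximum, and the $d-1$ differences between one
of these and the rest have independent gradients. By the inverse
function theorem, corners persist under $C^1$-small perturbations.
Adding a common constant to all $r_v$ affects neither the corners nor
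the sets $T(\nu)$, so we allow the radii to be arbitrary real numbers.

\begin{lemma}\label{lem:model}
  For small $\varepsilon>0$, consider the spheres with radii $r_v$ and
  centers
  $c_v=(\varepsilon b_v/\sqrt2,\ \delta_v,\ \varepsilon^2b'_v-r_v)$.
  The corners of \eqref{eq:F} give distinct flat facets of their convex
  hull, with normals near $(0,\dots,0,1)$. These persist when the
  centers are perturbed into general position.
\end{lemma}

\begin{proof}
  For $\nu=(\sqrt2\,\varepsilon x,\ \varepsilon^2y,\
  \sqrt{1-2\varepsilon^2x^2-\varepsilon^4\|y\|^2})$ we have
  $\varepsilon^{-2}s_v(\nu)=F_v(x,y)+O(\varepsilon^2)$, in the $C^1$
  sense on compact sets.
\end{proof}

\begin{lemma}\label{lem:prescribed}
  Let $0\le n_0<n$, and let $r_1,\dots,r_n$ be real numbers with
  $r_{n_0+1}\ge\dots\ge r_n$. There is a family \eqref{eq:F} with these
  leading coefficients and with at least
  $2\sum\binom{u-k}{k-2}$ corners, where the sum runs over all pairs
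  $n_0<u<v$ with $r_u>r_v$.
\end{lemma}

\begin{proof}
  We first construct parabolas $\gamma_w(x)$ with leading coefficients
  $r_w$ such that, for each pair $(u,v)$ in the sum with $u\ge2$, the
  polynomial $\gamma_v-\gamma_u$ has two simple roots at which
  \begin{equation}\label{eq:planar}
    \gamma_{u-1}>\gamma_u>\gamma_w\qquad\text{for all }w>u,\ w\ne v.
  \end{equation}
  For $w>n_0$ let $\gamma_w=r_wx^2+Ma_wx-a_w^2$, where $M>0$ and
  $M^2>4(r_{n_0+1}-r_n)$. The $a_w$ are distinct positive powers of a
  large $\omega$. Smaller radii get larger exponents, and among equal
  radii smaller indices get larger exponents.

  Substitute $x=a_v/\xi$, with $\xi>0$. Then
  $\gamma_v/x^2=r_v+M\xi-\xi^2$. For $w\ne v$, as $\omega\to\infty$,
  the quotient $\gamma_w/x^2$ tends to $r_w$ if $a_w<a_v$, and to
  $-\infty$ if $a_w>a_v$. The equation $r_v+M\xi-\xi^2=r_u$ has two
  simple positive roots, which give the required roots of
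  $\gamma_v-\gamma_u$. The limits prove the inequalities in
  \eqref{eq:planar} that compare different radii. For $r_w=r_u$ we use
  $\gamma_w-\gamma_u=(a_w-a_u)(Mx-a_w-a_u)$, whose last factor is
  positive because $x$ has order $a_v$. Finally, for $w\le n_0$ let
  $\gamma_w$ be $r_wx^2$ plus a constant so large that
  \eqref{eq:planar} also holds for $u=n_0+1$.

  Now put $t_w=\tau^{-w}$, $\delta_w=(t_w,\dots,t_w^{d-2})$ and
  $F_w=\gamma_w(x)+\langle\delta_w,y\rangle$. Let $G$ be the union of
  $\{u-1,u\}$ and $k-2$ disjoint pairs of consecutive indices from
  $\{1,\dots,u-2\}$. There are $\binom{u-k}{k-2}$ choices, and
  $|G|=d-1$. For each $x$ there is a unique $y$ at which the $F_s$,
  $s\in G$, agree. By \eqref{eq:interp}, at this point $F_w-F_u$ is the
  divided difference of the values $\gamma_s(x)$, $s\in G\cup\{w\}$,
  multiplied by $\prod_{s\in G}(t_w-t_s)$. This product is positive for
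  $w\notin G$, because $G$ consists of consecutive pairs.

  Let $\tau\to\infty$. By Lemma~\ref{lem:dd}(i), with $L=2k-2$, a
  positive multiple of $F_w-F_u$ converges, as a polynomial in $x$, to
  $\gamma_w-\gamma_u$ if $w>u$, and to $\gamma_u-\gamma_{u-1}$ if
  $w<u-1$. By \eqref{eq:planar}, each of the two roots of
  $\gamma_v-\gamma_u$ yields a corner at which the maximum is attained
  exactly by $G\cup\{v\}$. Different choices of $(G,v)$ give different
  sets.
\end{proof}

\begin{theorem}\label{thm:spheres}
  Let $d=2k-1\ge3$, $m\ge2$ and $n\ge d+2$, and prescribe any radii
  $\rho_1<\dots<\rho_m$. Among sets $\Sigma$ in general position with
  $n_i$ spheres of radius $\rho_i$, the maximum complexity of
  $CH_d(\Sigma)$ is $\Theta(Nn^{k-2})$, with constants depending on $d$
  only. Every such set satisfies
  \[ V(\Sigma)\le2\bigl(\Phi_{d-1}(\{1,m\})-\Phi_d(\{1,m\})+1\bigr). \]
  If all $n$ radii are distinct, then
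  \[
    2\binom{n-k+1}{k}\ \le\ \max_\Sigma V(\Sigma)\ \le\
    (d-1)\,\frac{n}{n-k}\binom{n-k}{k}+2 .
  \]
\end{theorem}

\begin{proof}
  The upper bounds follow from Lemmas~\ref{lem:upper}, \ref{lem:total}
  and~\ref{lem:flat} and Corollary~\ref{cor:asym}. For the last one we
  use that $C_{d+1}(n)$ has $f_d=\frac{n}{n-k}\binom{n-k}{k}$ and
  $2f_{d-1}=(d+1)f_d$.

  By averaging, some $\cexp{n}$ of the spheres contain at least $N/5$
  pairs with different radii. List these last, by non-increasing
  radius, and apply Lemmas~\ref{lem:model} and~\ref{lem:prescribed}
  with $n_0=\lexp{n}$. This gives
  $V(\Sigma)\ge\frac25N\binom{n_0+1-k}{k-2}$, which is
  $\Omega(Nn^{k-2})$ for $n\ge4k$. For smaller $n$ the asymptotic claim
  is trivial. For distinct radii take $n_0=0$, and use
  $\sum_u(n-u)\binom{u-k}{k-2}=\binom{n-k+1}{k}$.
\end{proof}

\subsection{Exact construction in three dimensions}

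Let $d=3$, so that $y$ is a single variable in \eqref{eq:F}. Put
$e(0)=e(1)=0$, $e(2)=1$, and $e(s)=3s-6$ for $s\ge3$. This is the
maximum number of edges of a polytope of dimension at most $3$ with $s$
vertices. We add the layers one at a time, from the largest radius to
the smallest, using the following planar configuration.

\begin{lemma}\label{lem:gadget}
  For each $s\ge1$ there are $s$ functions $\phi(X,Y)$, each the sum of
  $X^2$ and an affine function, with the following properties.
  \begin{enumerate}[(i)]
  \item There are $2e(s)$ points with $Y\ne0$ at which two of the
    functions vanish, with independent gradients, and the others are
    positive.
  \item On the line $Y=0$ each function has two simple roots, and the
    others are positive at these roots.
  \item All functions are positive at $(\frac12,0)$. For each function
    there is a point of the line $X=\frac12$ at which it is negative
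    and smaller than all the others.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $s'=s$ if $s\le2$, and $s'=s-2$ otherwise. For $a=1,\dots,s'$
  take
  \[ \phi_a=(X-a)^2-4aY-\tfrac19=(X+2Y-a)^2-4Y(X+Y)-\tfrac19 . \]
  If $s\ge3$, take also, for a large $K$,
  \[ \phi_+=(X-s)^2-\tfrac19+KY,\qquad \phi_-=X^2+2K(X+Y). \]
  As $K\to\infty$, $\phi_+/K\to Y$ and $\phi_-/2K\to X+Y$, in the $C^1$
  sense on compact sets.

  On $Y=0$ the functions are non-positive on the disjoint intervals
  $[a-\frac13,a+\frac13]$, $[s-\frac13,s+\frac13]$ and $[-2K,0]$. This
  gives (ii) and the first claim of (iii). For the second claim use
  $Y=\frac{2a-1}{4}$ for $\phi_a$, $Y=-\frac14$ for $\phi_+$, and
  $Y=-2$ for $\phi_-$. The points required in (i) are of four kinds.

  \emph{The pair $\phi_a,\phi_{a+1}$.} These agree on the line
  $X+2Y=a+\frac12$, where the other $\phi_{a'}$ are larger. On this
  line $\phi_a=\frac5{36}-4Y(a+\frac12-Y)$, which has two simple roots.
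  Both have $Y>0$ and $X+Y>0$, so $\phi_\pm>0$ there.

  \emph{The pair $\phi_a,\phi_+$.} The curve $\phi_a=0$ crosses $Y=0$
  transversally at $X=a\pm\frac13$, where $X+Y>0$ and the other
  $\phi_{a'}$ are positive. For large $K$ this gives two nearby common
  zeros. They have $KY=\frac19-(X-s)^2<0$.

  \emph{The pair $\phi_a,\phi_-$.} On the line $X+Y=0$ we have
  $\phi_a=(Y-a)^2-\frac19$. At its simple roots $Y=a\pm\frac13$, both
  $Y$ and the other $\phi_{a'}$ are positive. This again gives two
  common zeros.

  \emph{The pair $\phi_+,\phi_-$.} Eliminating $Y$ gives
  $X^2-(2K+4s)X+2s^2-\frac29=0$. One root tends to $0$ and the other to
  $\infty$. At both we have $Y<0$ and $|X-a|>\frac13$, so all $\phi_a$
  are positive.

  The total is $2(s-1)$ for $s\le2$, and $2(s'-1)+4s'+2=6s-12$ for
  $s\ge3$.
\end{proof}

Call a family \eqref{eq:F} \emph{spread} if there is a line $x=x_0$ on
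which each of its functions is somewhere the unique maximum.

\begin{lemma}\label{lem:step}
  Let $\aA$ be a spread family of $n'\ge1$ functions, and let $s\ge1$.
  We can add $s$ functions, with a common leading coefficient smaller
  than all those in $\aA$, so that the new family is spread and has at
  least $2s(n'-1)+2e(s)$ more corners.
\end{lemma}

\begin{proof}
  Translate so that $x_0=0$. On this line the functions of $\aA$ are
  affine in $y$, with distinct slopes. Their maximum has $n'-1$
  breakpoints, each involving exactly two functions. In particular no
  corner of $\aA$ has $x=0$. For each $\phi$ in Lemma~\ref{lem:gadget}
  add
  \[ F_\phi(x,y)=-\eta^{-2}\phi(x/\eta,\eta y), \]
  whose leading coefficient is $-\eta^{-4}$, and let $\eta\to0^+$. We
  find corners involving zero, one and two of the new functions.

  At each point with $x\ne0$ we have $F_\phi\to-\infty$, so the corners
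  of $\aA$ survive.

  Next use the variables $X=x/\eta$ and $y$. For $F\in\aA$, the
  function $F$ converges to $F(0,y)$, and $\eta^2(F_\phi-F)$ converges
  to $-\phi(X,0)$, in the $C^1$ sense on compact sets. Hence each
  breakpoint, combined with each of the $2s$ roots in
  Lemma~\ref{lem:gadget}(ii), gives a corner. There are $2s(n'-1)$ of
  these.

  Finally use the variables $X$ and $Y=\eta y$. Now
  $\eta^2F_\phi=-\phi$, while $\eta^2F=\eta\delta Y+O(\eta^2)\to0$ for
  $F\in\aA$ with slope $\delta$. Near a point with $Y\ne0$, a single
  function of $\aA$, of extreme slope, exceeds the rest of $\aA$. So
  each point in Lemma~\ref{lem:gadget}(i) gives a corner.

  The new family is spread on the line $x=\eta/2$. Each old function
  remains the unique maximum at some fixed $y$, because every $\phi$ is
  positive at $(\frac12,0)$. Each new function is the unique maximum at
  the point supplied by Lemma~\ref{lem:gadget}(iii).
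\end{proof}

\begin{theorem}\label{thm:3d}
  Let $m\ge2$, $n_1,\dots,n_m\ge1$ and $n\ge5$. Over all radii
  $\rho_1<\dots<\rho_m$ and all sets $\Sigma$ in general position in
  $\EE^3$ with $n_i$ spheres of radius $\rho_i$, the maximum of
  $V(\Sigma)$ is the number $\Psi(n_1,\dots,n_m)$ of \eqref{eq:Psi}.

  For any prescribed radii the maximum is at least $2N-2(n-n_m)$, and
  hence is $2N+O(n)$. For any $n$ prescribed distinct radii it is
  exactly $(n-1)(n-2)$.
\end{theorem}

\begin{proof}
  Expression \eqref{eq:Psi} can be rewritten as
  \[ \Psi=2\Bigl(N+\sum_{i=1}^m\bigl(e(n_i)-n_i\bigr)+1-\max\{n_m-3,0\}\Bigr). \]
  We use this form also when some $n_i$ with $i<m$ vanish. As long as
  $n_m\ge1$, it is non-decreasing in each argument. Indeed, raising
  $n_i$ by one changes the bracket by $n-n_i+e(n_i+1)-e(n_i)-1$, less
  one more if $i=m$ and $n_m\ge3$. This is never negative.

  Let $n_i'\le n_i$ be the number of vertices of $\pP$ in layer $i$, so
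  that $n'_m\ge1$. Edges of $\pP$ within a layer are edges of the
  convex hull of its vertices in that layer. Thus
  $f_1(\pP)\le\sum_{i<j}n_i'n_j'+\sum_ie(n_i')$. By Euler's relation,
  $f_2(\pP)-f_3(\pP)=f_1(\pP)-f_0(\pP)$. If $n_m'\ge4$, then $\pP_m$ is
  a facet with $2n_m'-4$ triangles. Lemma~\ref{lem:flat} now gives
  $V(\Sigma)\le\Psi(n_1',\dots,n_m')\le\Psi(n_1,\dots,n_m)$.

  For the construction, start with the functions $t^3x-t^2+ty$,
  $t=1,\dots,n_m$, whose leading coefficient is zero. They are spread
  on $x=0$, since the $t$-th is the unique maximum at $y=2t$. Add the
  layers $m-1,\dots,1$ by Lemma~\ref{lem:step}, and pass to spheres by
  Lemma~\ref{lem:model}. The added layers contribute
  \[ \sum_{i<m}\Bigl(2n_i\Bigl(\sum_{j>i}n_j-1\Bigr)+2e(n_i)\Bigr)
     =2N+\sum_{i<m}\max\{4n_i-12,-2\} \]
  flat facets, each touching a sphere outside layer $m$.

  It remains to find $2n_m-4$ flat facets within layer $m$ when
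  $n_m\ge3$. The points $(b,\delta,b')=(t^3,t,-t^2)$ span a cyclic
  polytope with $2n_m-4$ facets; for $n_m=3$ we count both sides of the
  triangle. No facet is parallel to the last axis, since no three of
  the points $(t^3,t)$, $t>0$, are collinear. The upper facets are
  corners of the initial family, and these survive every step. A lower
  facet, with outer normal $(x,y,-1)$, gives a facet of the hull of the
  centers of layer $m$, with outer normal proportional to
  $(\sqrt2\,\varepsilon x,\varepsilon^2y,-1)$. As $\varepsilon\to0$
  this direction tends to $(0,0,-1)$, and the value of $s_v$ on it
  tends to $2r_v$. The spheres of layer $m$ therefore exceed all others
  there, and we obtain a flat facet, which is also stable under
  perturbation. Hence $V(\Sigma)\ge\Psi(n_1,\dots,n_m)$.

  For prescribed radii, apply Lemma~\ref{lem:prescribed} with $k=2$ and
  $n_0=0$. Each pair with different radii contributes two corners,
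  except for the $n-n_m$ pairs with $u=1$. For distinct radii the
  resulting bound equals $\Psi(1,\dots,1)=(n-1)(n-2)$.
\end{proof}

\section{Summary and open problems}
\label{sec:concl}

We have determined the maximum face numbers of the convex hull of any
number of polytopes lying on parallel hyperplanes, or on arbitrary
hyperplanes, in every dimension $d\ge2$. The cyclic bound is lowered in
two ways only. A layer that is a facet loses the faces that would
triangulate it. In addition, for $d=2k-1$, every layer forces
$\binom{n_i-k-1}{k}$ of its $k$-subsets to be non-faces. For spheres in
odd dimension we have found the order of the worst-case complexity,
uniformly in the number and the values of the radii, and the exact
maximum number of flat facets in $\EE^3$.

Two questions about spheres remain open. The first is the exact maximum
of $V(\Sigma)$ for odd $d\ge5$. For distinct radii,
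Theorem~\ref{thm:spheres} places it between $(2+o(1))\,n^k/k!$ and
$(d-1+o(1))\,n^k/k!$. The second concerns $\EE^3$ with repeated radii.
Our extremal construction chooses the radii, and we do not know whether
$\Psi(n_1,\dots,n_m)$ is attained for every prescribed choice, or
whether the linear term of the maximum depends on them.

\end{document}
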